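\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ep}{\varepsilon}
\newcommand{\dimh}{\dim_{\rm H}}
\newcommand{\dimp}{\dim_{\rm P}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\codim}{codim}

\title[Exceptional times of fractional Brownian motion]{A general dimension formula for the exceptional times of fractional and generalized fractional Brownian motions}
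\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Let $B:\R^N\to\R^d$ be a fractional Brownian motion of index $h\in(0,1)$. The laws of the iterated logarithm describe $B$ near a fixed time. The exceptional times at which $B$ behaves differently, such as fast and slow points, have been studied one class at a time.

We prove a single formula for the Hausdorff dimension of such sets. It applies to every Borel property of the increments at $t$, possibly depending on $t$, that is unaffected by perturbations smaller than $|x|^h$ by all powers of $|\ln|x||$. The formula says that the best first moment bound is always attained. To our knowledge it is new even for Brownian motion. We use it to find the dimension of the times with a prescribed tangent distribution, and of the slow points in an arbitrary Borel set. We also settle the critical case for slow points, extending the theorem of Davis and Perkins to all $h$, $N$ and $d$. The results carry over to the generalized fractional Brownian motion with $\alpha<1/2$.

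\section{Introduction and main results}

Let $B=\{B(t)\}_{t\in\R^N}$ be a fractional Brownian motion (FBM) in $\R^d$ of index $h\in(0,1)$. Its coordinates are independent, continuous, centered Gaussian fields with $B_1(0)=0$ and
\[
\EE\big[(B_1(t)-B_1(s))^2\big]=|t-s|^{2h}.
\]
The generalized fractional Brownian motion (GFBM) of Pang and Taqqu \cite{PT} is
\begin{equation}\label{eq X}
X(t)=\int_{\R}\big((t-u)_+^{\alpha}-(-u)_+^{\alpha}\big)|u|^{-\gamma/2}\,W(du),\qquad t\ge0,
\end{equation}
where $W$ is a white noise. We take $\gamma\in(0,1)$ and $\alpha\in(-\frac12+\frac\gamma2,\frac12)$. Wang and Xiao \cite{WX} obtained the uniform modulus of continuity of $X$, its laws of the iterated logarithm (LILs) of Khinchin and Chung type, and its tangent process at a fixed $t>0$. They showed that all of these are governed by $h=\alpha+\frac12$, and pointed to the multifractal structure of the paths as a further subject. For $B$ as for $X$, the question is which other local behaviors occur at random times, and on how large a set.

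For Brownian motion, answers are known for fast points \cite{OT}, slow points \cite{Ka,Da,GP,Pe,DP}, cone points \cite{Ev} and exceptions to Strassen's law \cite{DM}, among others. For FBM, fast points were treated by Khoshnevisan and Shi \cite{KS}. Slow points were shown to exist by Esser and Loosveldt \cite{EL}, and their dimension was found by Khoshnevisan and Lee \cite{KL}. Li, Tong and Wang \cite{LTW} transferred these results to GFBM. In such problems the upper bound for the dimension is a first moment computation, while the lower bound needs an argument adapted to the property. The closest general result is the theory of limsup random fractals of Khoshnevisan, Peres and Xiao \cite{KPX}. It concerns events that occur at infinitely many scales, and it requires a bound on correlations.

In this paper we show that the first moment computation is sharp for every local property, whatever its form. We begin with the definitions.

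Let $\cC$ be the space of continuous functions $f:\{x\in\R^N:|x|\le1\}\to\R^d$ with $f(0)=0$, under the supremum norm $\|\cdot\|$. Put $\Delta_tB(x)=B(t+x)-B(t)$. The law $\mu$ of $\Delta_tB$ on $\cC$ does not depend on $t$. We call $f\in\cC$ \emph{negligible} if
\[
f(x)=O\big(|x|^h\,|\ln|x||^{-p}\big)\quad\text{as }x\to0,\ \text{ for every }p>0 .
\]
A set $\cA\subset\cC$ is \emph{local} if it is stable under the addition of negligible functions. A set $\cZ\subset\R^N\times\cC$ is local if each section $\{f:(t,f)\in\cZ\}$ is local. The corresponding sets of times are
\[
E(\cZ)=\{t\in\R^N:(t,\Delta_tB)\in\cZ\},\qquad E(\cA)=\{t\in\R^N:\Delta_tB\in\cA\}.
\]

Let $\cD_n$ be the family of half-open dyadic cubes of side $2^{-n}$, and let $I_n(t)\in\cD_n$ be the cube containing $t$. For $A\subset\cC$ write
\[
A^{(n)}=\{f\in\cC:\operatorname{dist}(f,A)<2^{-nh}\}.
\]
A \emph{cover} of $\cZ$ is a family of sets $A_I\subset\cC$, $I\in\bigcup_{n\ge1}\cD_n$, such that every $(t,f)\in\cZ$ satisfies $f\in A_{I_n(t)}$ for infinitely many $n$. Define
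\begin{equation}\label{eq Dim}
\Dim\cZ=\inf\Big\{\beta\in\R:\ \sum_{n\ge1}2^{-\beta n}\sum_{I\in\cD_n}\mu\big(A_I^{(n)}\big)<\infty\ \text{ for some cover of }\cZ\Big\}.
\end{equation}
This number involves only the law of the increments at one point. Throughout, $\dimh$ and $\dimp$ denote the Hausdorff and packing dimensions. The statement $\dimh E=D$ means that $E$ is empty when $D<0$, and allows $E$ to be empty when $D=0$.

\begin{theorem}\label{thm main}
For every local Borel set $\cZ\subset\R^N\times\cC$,
\[
\dimh E(\cZ)=\Dim\cZ,\qquad\text{a.s.}
\]
\end{theorem}

For a property that does not depend on time, the formula becomes a subtraction of codimensions. For $\cA\subset\cC$ let
\[
\codim\cA=\sup\Big\{\theta\in\R:\ \cA\subset\limsup_nA_n\ \text{ for some sets with }\sum_n2^{\theta n}\mu\big(A_n^{(n)}\big)<\infty\Big\}.
\]

\begin{cor}\label{cor product}
Let $\cA\subset\cC$ be a local Borel set and $T\subset\R^N$ a nonempty Borel set. Then
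\begin{equation}\label{eq product}
\dimh T-\codim\cA\le\Dim(T\times\cA)\le\dimp T-\codim\cA .
\end{equation}
In particular, $\dimh E(\cA)=N-\codim\cA$ a.s.
\end{cor}

\begin{remark}{\rm
\begin{itemize}
\item[(i).] No scale invariance, convexity or two-point estimate is assumed. Dependence on $t$ allows arbitrary Borel sets of times. It also allows an arbitrary continuous drift $\varphi$, by taking $\cZ=\{(t,f):f+\Delta_t\varphi\in\cA\}$.
\item[(ii).] Conditions on the value $B(t)$, or on the path at distant times, are outside the scope of the theorem. When $\Dim\cZ=0$ it does not decide whether $E(\cZ)$ is empty; Proposition \ref{prop lower} gives a sufficient condition for nonemptiness in that case.
\end{itemize}}
\end{remark}

Our first application concerns tangent processes. Let $R_sf(x)=2^{hs}f(2^{-s}x)$. Given a Lipschitz map $F$ from $\cC$ to a separable Banach space $V$, set
\[
M_\tau f=\frac1\tau\int_0^\tau F(R_sf)\,ds .
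\]

\begin{theorem}\label{thm average}
For every $v\in V$, the quantity
\begin{equation}\label{eq rate}
\mathscr I(v)=\lim_{\delta\to0+}\liminf_{n\to\infty}\Big(-\frac1n\log_2\PP\big\{\|M_nB-v\|_V<\delta\big\}\Big)
\end{equation}
is unchanged when $\liminf$ is replaced by $\limsup$. For every nonempty Borel set $T\subset\R^N$,
\[
\dimh\Big\{t\in T:\lim_{\tau\to\infty}M_\tau(\Delta_tB)=v\Big\}=\dimh T-\mathscr I(v),\qquad\text{a.s.}
\]
\end{theorem}

\begin{remark}{\rm
\begin{itemize}
\item[(i).] Let $F(f)$ be the Dirac mass at $f$, and let $V$ be the closed span of the Dirac masses in the dual of the bounded Lipschitz functions on $\cC$. Then $M_\tau(\Delta_tB)\to v$ means that the empirical law of the enlargements of $B$ at $t$ converges weakly to $v$. In the terminology used for measures \cite{MP}, $v$ is the tangent distribution at $t$. The multifractal spectrum of tangent distributions is therefore $N-\mathscr I$, where $\mathscr I$ is a process-level large deviation rate of the kind studied in \cite{DV}.
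\item[(ii).] Let $N=d=1$ and $F(f)=f(1)$. Then $M_nB$ is Gaussian with variance asymptotic to $2\mathcal B(1-h,2h)/(n\ln2)$, where $\mathcal B$ is the Beta function. Hence the times at which
\[
\lim_{\ep\to0+}\frac1{\ln(1/\ep)}\int_\ep^1\frac{B(t+r)-B(t)}{r^{h+1}}\,dr=v
\]
form a set of dimension $1-v^2/(4\mathcal B(1-h,2h))$.
\end{itemize}}
\end{remark}

The second application describes the times at which both LILs fail. Let $N=d=1$ and $f^*(r)=\sup_{0\le x\le r}|f(x)|$. By Li and Linde \cite{LL}, there is a constant $\kappa_1\in(0,\infty)$ such that $\ln\PP\{B^*(1)\le\ep\}\sim-\kappa_1\ep^{-1/h}$ as $\ep\to0$.

\begin{theorem}\label{thm LIL}
Assume $N=d=1$, $a\ge0$ and $b>0$. Almost surely, the set of $t$ such that
\[
\limsup_{r\to0+}\frac{(\Delta_tB)^*(r)}{r^h\sqrt{2\ln(1/r)}}\ge a
\quad\text{and}\quad
\liminf_{r\to0+}\frac{(\Delta_tB)^*(r)}{r^h(\ln(1/r))^{-h}}\le b
\]
has Hausdorff dimension $1-\max\{a^2,\kappa_1b^{-1/h}\}$.
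\end{theorem}

The first condition alone is the subject of \cite{OT,KS}, and the threshold $b=\kappa_1^h$ corresponds to the modulus of non-differentiability in \cite{WWX}. These sets are of the limsup type considered in \cite{KPX}. We include them to show how Theorem \ref{thm main} handles that type.

The third application concerns slow points. Fix a nonempty closed set $\Sigma$ of unit vectors of $\R^N$, and write $|f|_r=\max_{\sigma\in\Sigma}|f(r\sigma)|$. For $N=1$, the choices $\Sigma=\{1\}$ and $\Sigma=\{-1,1\}$ give one-sided and two-sided slow points. Put
\begin{equation}\label{eq Theta}
p_n(c)=\PP\big\{|B|_r\le cr^h\text{ for all }r\in[2^{-n},1]\big\},\qquad
\Theta(c)=-\lim_{n\to\infty}\frac{\log_2p_n(c)}n .
\end{equation}
By Lemma \ref{lem Theta}, $\Theta$ is a decreasing homeomorphism of $(0,\infty)$. Let $\kappa_2=\Theta^{-1}(N)$.

\begin{theorem}\label{thm slow}
\begin{itemize}
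\item[(a).] For every $c>0$ and every nonempty Borel set $T\subset\R^N$,
\[
\dimh\Big\{t\in T:\limsup_{r\to0+}r^{-h}|\Delta_tB|_r\le c\Big\}=\dimh T-\Theta(c),\qquad\text{a.s.}
\]
\item[(b).] Almost surely, there exists $t$ with $\limsup_{r\to0+}r^{-h}|\Delta_tB|_r=\kappa_2$.
\item[(c).] Almost surely, there are no $t\in\R^N$ and $\ep>0$ such that $|\Delta_tB|_r\le\kappa_2r^h+r^{h+\ep}$ for all sufficiently small $r$.
\end{itemize}
\end{theorem}

Part (a) gives
\[
\inf_{t\in T}\limsup_{r\to0+}r^{-h}|\Delta_tB|_r=\Theta^{-1}(\dimh T),\qquad\text{a.s.},
\]
with $\Theta^{-1}(0)=\infty$. For $N=d=1$ and $\Sigma=\{1\}$, Khoshnevisan and Lee \cite{KL} proved (a) for $T=(0,\infty)$. For compact $T$ they placed the infimum between the values of $\Theta^{-1}$ at the lower Minkowski dimension and at the Hausdorff dimension of $T$. Parts (b) and (c) extend the Brownian results of Davis and Perkins \cite{DP}, whose proofs use the Markov property. The property in (c) is not local, and we treat it by a separate argument based on the Gaussian correlation inequality.

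Finally we return to GFBM. Set $X(t)=0$ for $t<0$ and
\[
\kappa_3=\Gamma(\alpha+1)\big/\sqrt{\Gamma(2\alpha+2)\cos(\pi\alpha)}.
\]

\begin{theorem}\label{thm GFBM}
Let $N=d=1$ and $h=\alpha+\frac12$. For times in $(0,\infty)$, Theorems \ref{thm main}--\ref{thm slow} and Corollary \ref{cor product} remain true when $\Delta_tB$ is replaced by $\kappa_3^{-1}t^{\gamma/2}\Delta_tX$ in the definitions of the exceptional sets.
\end{theorem}

The idea behind Theorem \ref{thm main} is the following. Up to a negligible function, the behavior of $B$ at $t$ down to scale $2^{-n}$ is carried by only $2^{O(\sqrt n)}$ independent wavelet coefficients. In these coordinates a Frostman lemma produces either a measure, from which exceptional times can be built, or a cheap cover. That cover may be very irregular, whereas \eqref{eq Dim} charges for neighborhoods. We regularize it by adding a small Gaussian noise. Since the number of coordinates is subexponential, no exponent is lost.

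Section 2 sets up the coordinates. Section 3 contains the Frostman lemma and the regularization, and Section 4 constructs the exceptional times. Section 5 gives tools for computing codimensions, and Section 6 gives the estimates needed at the critical constant $\kappa_2$. The theorems are proved in Section 7. The letter $C$ denotes finite positive constants that may change from line to line.

\section{Wavelet coordinates of $B$ near a point}

Let $\psi^l$, $1\le l<2^N$, be the Meyer wavelets. They are real Schwartz functions whose Fourier transforms have compact support away from $0$, and the functions $2^{jN/2}\psi^l(2^j\cdot-k)$ form an orthonormal basis of $L^2(\R^N)$. Let $D$ be the Fourier multiplier $c_{2,1}|\xi|^{h+N/2}$. For $\lambda=(j,k,l)$ with $j\in\mathbb Z$ and $k\in\mathbb Z^N$, put
\[
\Psi_\lambda(u)=2^{-jh}(D^{-1}\psi^l)(2^ju-k),\qquad
\widetilde\Psi_\lambda(u)=2^{j(h+N)}(D\psi^l)(2^ju-k).
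\]
These are biorthogonal families of Schwartz functions with integral zero. We call $j$ the \emph{level} of $\lambda$. For a suitable $c_{2,1}$, the harmonizable representation of $B$ and Parseval's identity show that the vectors $g_\lambda=\int B\widetilde\Psi_\lambda$ are independent and standard Gaussian in $\R^d$, and that
\begin{equation}\label{eq series}
B(u)=\sum_\lambda g_\lambda\big(\Psi_\lambda(u)-\Psi_\lambda(0)\big)\quad\text{in }L^2(\PP);
\end{equation}
see \cite{BJR,MST}.

For $j\ge1$ let
\[
\Lambda_j(t)=\big\{(j,k,l):|k-\lfloor2^jt\rfloor|_\infty\le2^{\sqrt j}\big\},\qquad\Lambda(t)=\bigcup_{j\ge j_0}\Lambda_j(t),
\]
where $j_0$ will be fixed in Lemma \ref{lem law}. The set $\Lambda_j(t)$ depends only on $I_j(t)$. An \emph{array} is a family $a=(a_\lambda)_{\lambda\in\Lambda(t)}$ of vectors of $\R^d$. Using $k-\lfloor2^jt\rfloor$ as the spatial index, we identify the arrays at all $t$ with the elements of one space $\prod_{j\ge j_0}\R^{d_j}$, where $d_j\le2^{C\sqrt j}$. Let $\mathbf P$ be the standard Gaussian measure on this space. It is the law of $g(t)=(g_\lambda)_{\lambda\in\Lambda(t)}$.

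An array is \emph{tame} if its entries at level $j$ are $O(j^p)$ for some $p$, and \emph{rapidly decreasing} if they are $O(j^{-p})$ for every $p$. For a tame array define $\Phi_t(a)\in\cC$ by
\[
\Phi_t(a)(x)=\sum_{\lambda\in\Lambda(t)}a_\lambda\big(\Psi_\lambda(t+x)-\Psi_\lambda(t)\big).
\]
Fix a smooth function $\chi:\R^N\to[0,1]$, supported in the open unit ball and equal to $1$ for $|x|\le1/2$. For $f\in\cC$ define the array $a^t(f)$ by
\[
a^t_\lambda(f)=\int(\chi f)(u-t)\,\widetilde\Psi_\lambda(u)\,du .
\]
Let $\omega_f$ be the modulus of continuity of $f$. Since $\|\widetilde\Psi_\lambda\|_{L^1}\le C2^{jh}$,
\begin{equation}\label{eq Lip}
|a_\lambda^t(f)-a_\lambda^t(f')|\le C2^{jh}\|f-f'\|,\qquad
|a_\lambda^t(f)-a_\lambda^{t'}(f)|\le C2^{jh}\omega_{\chi f}(|t-t'|).
\end{equation}
We call $f$ \emph{regular} if $\omega_f(2^{-n})\le n2^{-nh}$ for all large $n$. On bounded sets $B$ has modulus of continuity $O(r^h\sqrt{\ln(1/r)})$, so a.s.\ $\Delta_tB$ is regular for all $t$.

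\begin{lemma}\label{lem synth}
\begin{itemize}
\item[(a).] If $a$ is rapidly decreasing, then $\Phi_t(a)$ is negligible.
\item[(b).] If $f$ is regular, then $a^t(f)$ is tame and $f-\Phi_t(a^t(f))$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta=\min\{h,1-h\}$, and let $2^{-n-1}<|x|\le2^{-n}$. Summing over all indices of level $j$, we have
\begin{equation}\label{eq level}
\sum_{k,l}|\Psi_\lambda(t+x)-\Psi_\lambda(t)|\le C2^{-jh}\min\{1,2^j|x|\}\le C2^{-nh}2^{-\eta|j-n|}.
\end{equation}
If a sequence $(b_j)$ decreases faster than every power, then so does $\sum_jb_j2^{-\eta|j-n|}$ as a function of $n$. This proves (a).

For (b), let $G=(\chi f)(\cdot-t)$ and $a_\lambda=\int G\widetilde\Psi_\lambda$ for all $\lambda$ of level $j\ge j_0$. Since $\widetilde\Psi_\lambda$ has integral zero, $|a_\lambda|\le C2^{jh}\omega_G(2^{-j})=O(j)$, uniformly in $k$. Thus $G_0=G-\sum_{j\ge j_0}\sum_{k,l}a_\lambda\Psi_\lambda$ is bounded and continuous, and $\int G_0\widetilde\Psi_\lambda=0$ for $j\ge j_0$.

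Suppose that $\widehat\varphi$ is smooth, with compact support outside a sufficiently large fixed ball. Expanding $D^{-1}\varphi$ in the wavelet basis, we write $\varphi$ as an $L^1$-convergent combination of the $\widetilde\Psi_\lambda$ from finitely many levels $j\ge j_0$. Hence $\int G_0\varphi=0$. So $G_0$ has compact spectrum and is smooth, and $\Delta_tG_0$ is negligible.

It remains to bound the terms with $\lambda\notin\Lambda(t)$. If $|x|\le2^{-j+\sqrt j-1}$, then $2^j(t+x')-k$ has norm at least $2^{\sqrt j-1}-1$ for all such $\lambda$ and all $|x'|\le|x|$. By the decay of $D^{-1}\psi^l$ and its gradient, the sum \eqref{eq level} restricted to these $\lambda$ gains a factor $C2^{-\sqrt j}$. These levels therefore give a negligible contribution, as in (a). The other levels satisfy $j>n+\sqrt n-1$, and by \eqref{eq level} they contribute $O(n2^{-nh}2^{-h\sqrt n})$ in total. This proves (b).
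\end{proof}

Put $\delta_j=2^{-\sqrt j}$. Let $g'$ be an array with law $\mathbf P$, independent of $B$. We define the random perturbation $\widetilde a$ of an array $a$ by
\begin{equation}\label{eq noise}
\widetilde a_\lambda=\big(1+\delta_j^2+2^{-hj}\big)^{-1/2}\,(a_\lambda+\delta_jg'_\lambda).
\end{equation}
Since $g'$ is a.s.\ tame, $\widetilde a-a$ is a.s.\ rapidly decreasing whenever $a$ is tame.

\begin{lemma}\label{lem law}
\begin{itemize}
\item[(a).] Almost surely, for every $t$ the array $g(t)$ is tame and $\Delta_tB-\Phi_t(g(t))$ is negligible.
\item[(b).] If $j_0$ is large enough, there is a constant $c_{2,2}$ with the following property. For all $t$ and $n$, and $a=a^t(\Delta_tB)$, the law of the levels $j\le n$ of $\widetilde a$ has density at most $c_{2,2}$ with respect to $\mathbf P$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $a_\lambda^t(\Delta_tB)=g_\lambda-e_\lambda$, where
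\[
e_\lambda=\int(1-\chi(x))\big(B(t+x)-B(t)\big)\widetilde\Psi_\lambda(t+x)\,dx .
\]
For $\lambda\in\Lambda_j(t)$, the point $2^{-j}k$ is within $C2^{-j+\sqrt j}$ of $t$. The decay of $D\psi^l$ therefore gives
\begin{equation}\label{eq tail}
\int(1-\chi(x))(1+|x|)\,|\widetilde\Psi_\lambda(t+x)|\,dx\le C2^{-j},
\end{equation}
with $C$ independent of $t$ and $j_0$. As $B(u)=O(1+|u|)$ a.s., the array $(e_\lambda)$ is rapidly decreasing for all $t$ simultaneously. Now (a) follows from Lemma \ref{lem synth}.

By \eqref{eq series}, the covariance of any increment of $B_1$ with the first coordinate of $g_{\lambda'}$ is at most $C2^{-hj'}$ in absolute value. Together with \eqref{eq tail}, this shows that the covariance matrix of $a^t(\Delta_tB)$ is ${\rm Id}+K$, where an entry of $K$ between levels $j$ and $j'$ is bounded by $C2^{-h(j+j')}$. For a finitely supported array $y$, the Cauchy--Schwarz inequality gives
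\[
|\langle Ky,y\rangle|\le C\Big(\sum_{j\ge j_0}d_j2^{-hj}\Big)\sum_\lambda2^{-hj}|y_\lambda|^2 .
\]
Choose $j_0$ so that $C\sum_{j\ge j_0}d_j2^{-hj}\le1$ and $2^{-hj_0}\le1/4$. Then the covariance of $\widetilde a$ lies between ${\rm diag}(1-2^{1-hj})$ and ${\rm Id}$. A centered Gaussian law with covariance $Q\le{\rm Id}$ has density at most $(\det Q)^{-1/2}$ with respect to the standard one. Hence (b) holds with $c_{2,2}=\prod_{j\ge j_0}(1-2^{1-hj})^{-d_j/2}<\infty$.
\end{proof}

\section{A Frostman lemma and regularization of covers}

\subsection{Weighted trees}
Consider a countable rooted tree without leaves, with a weight $W(v)\in(0,\infty)$ at each vertex. Let $[v]$ be the set of rays through $v$. These cylinders generate a Polish topology on the set of rays. For a set $S$ of rays, let $\cM(S)$ be the infimum of $\sum_iW(v_i)$ over all covers $S\subset\bigcup_i[v_i]$.

The next lemma is a version of Frostman's lemma. Its proof follows the classical route through the increasing sets lemma (cf.\ \cite{Ro} and \cite[Appendix B]{BP}). We give it because our weights are not a function of the diameter.

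\begin{lemma}\label{lem Frostman}
If $S$ is Borel and $\cM(S)>0$, then $S$ carries a nonzero measure $\nu$ with $\nu([v])\le W(v)$ for all $v$.
\end{lemma}

\begin{proof}
Let $\cM_v(S)$ be the corresponding infimum for covers of $S\cap[v]$ that use only $v$ and its descendants. Then
\begin{equation}\label{eq rec}
\cM_v(S)=\min\Big\{W(v),\sum_{u\text{ child of }v}\cM_u(S)\Big\}.
\end{equation}
We first show that $\cM(S_k)\uparrow\cM(S_\infty)$ for arbitrary sets $S_k\uparrow S_\infty$. By monotone convergence, $m(v)=\lim_k\cM_v(S_k)$ also satisfies \eqref{eq rec}. Let $\mathcal V$ be the set of vertices with $m(v)=W(v)$ that have no proper ancestor with this property. Let $R$ be the set of rays avoiding $\mathcal V$, and let $U_n$ be the set of vertices of depth $n$ that are neither in $\mathcal V$ nor descended from it. Iterating \eqref{eq rec} gives
\[
m({\rm root})=\sum_{v\in\mathcal V}W(v)+m_\infty,\qquad m_\infty=\lim_{n\to\infty}\sum_{u\in U_n}m(u).
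\]
Let $\mathcal H$ be the limit, as $n\to\infty$, of the contents defined by covers with vertices of depth at least $n$. Since $R\subset\bigcup_{u\in U_n}[u]$, we have $\mathcal H(S_k\cap R)\le m_\infty$. The outer measure $\mathcal H$ is Borel regular, hence continuous along increasing sequences of arbitrary sets. Thus $\cM(S_\infty\cap R)\le\mathcal H(S_\infty\cap R)\le m_\infty$. It follows that $\cM(S_\infty)\le m({\rm root})$, as claimed.

The set function $\cM$ is also finite, monotone and outer regular, so it is a capacity. By Choquet's theorem \cite[Theorem 30.13]{Ke}, the capacity of a Borel set is the supremum of the capacities of its compact subsets. Choose a compact $K\subset S$ with $\cM(K)>0$. Give the root mass $\cM(K)$, and divide the mass of each vertex among its children $u$ in proportion to $\cM_u(K)$. By \eqref{eq rec}, the resulting measure satisfies $\nu([v])\le\cM_v(K)\le W(v)$. It vanishes on cylinders that miss $K$, so it is carried by $K$.
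\end{proof}

\subsection{Regularization}
Given positive weights $(w_n)$, we say that $\cZ$ is \emph{null for} $(w_n)$ if it has a cover with
\[
\sum_nw_n\sum_{I\in\cD_n}\mu\big(A_I^{(n)}\big)<\infty .
\]
Deleting finitely many generations makes this sum arbitrarily small. Hence a countable union of null sets is null.

Fix $\beta\ge0$ and a local Borel set $\cZ\subset[0,1)^N\times\cC$. Partition each $\R^{d_j}$ into half-open cubes of side $\delta_j$. An \emph{$n$-cell} is a set of arrays obtained by prescribing one such cube at each level $j_0\le j\le n$. Consider the tree whose vertices of depth $n$ are the pairs $(I,q)$, where $I\in\cD_n$, $I\subset[0,1)^N$ and $q$ is an $n$-cell, ordered by inclusion. Give it the weights
\begin{equation}\label{eq weight}
W(I,q)=w_n\mathbf P(q),\qquad w_n=2^{-\beta n-n^{2/3}}.
\end{equation}

Each pair $(t,a)$ determines a ray. Let $S$ be the set of rays determined by pairs such that $a$ is tame and $(t,\Phi_t(a))\in\cZ$. Two arrays with the same cells differ by a rapidly decreasing array. By Lemma \ref{lem synth}(a) and locality, the condition on $(t,a)$ therefore depends only on its ray. Testing it on the array of corners of the cubes shows that $S$ is Borel.

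\begin{proposition}\label{prop smooth}
If $\cM(S)=0$, then $\cZ$ is null for $\big(2^{-\beta n-n^{3/4}}\big)$.
\end{proposition}

\begin{proof}
The pairs $(t,f)$ with $f$ not regular are covered by $A_I=\{f:\omega_f(2^{-n})>n2^{-nh}\}$, for $I\in\cD_n$ contained in $[0,1)^N$. By scaling and the Gaussian tail of the supremum of $B$, we have $\mu(A_I^{(n)})\le C2^{nN}e^{-n^2/C}$. So these pairs form a null set, and we need only cover the pairs with $f$ regular.

Take covers of $S$ of total weight at most $2^{-k}$, $k\ge1$, and form their union. It has finite weight. Every ray of $S$ meets it infinitely often, because each vertex belongs to only finitely many of the covers. Let $G_I$ be the union of the cells $q$ for which $(I,q)$ is in this union. Then
\begin{equation}\label{eq G}
\sum_nw_n\sum_{I\in\cD_n}\mathbf P(G_I)<\infty .
\end{equation}
For a deterministic array $a$, put $u_I(a)=\PP\{\widetilde a\in G_I\}$. The total variation distance between two translates of a standard Gaussian law is at most the distance between their means. Hence, for $I\in\cD_n$,
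\begin{equation}\label{eq u}
|u_I(a)-u_I(a')|\le\Big(\sum_{\lambda:\,j\le n}\delta_j^{-2}|a_\lambda-a'_\lambda|^2\Big)^{1/2}\le2^{C\sqrt n}\max_{\lambda:\,j\le n}|a_\lambda-a'_\lambda| .
\end{equation}

Let $(t,f)\in\cZ$ with $f$ regular, and let $a=a^t(f)$. By Lemma \ref{lem synth}, $\Phi_t(\widetilde a)-f$ is a.s.\ negligible. So the ray of $(t,\widetilde a)$ is a.s.\ in $S$, and $\widetilde a\in G_{I_n(t)}$ for infinitely many $n$. By the Borel--Cantelli lemma, $\sum_nu_{I_n(t)}(a)=\infty$. In particular,
\begin{equation}\label{eq io}
u_{I_n(t)}\big(a^t(f)\big)\ge3n^{-2}\quad\text{for infinitely many }n.
\end{equation}

For large $n$ put $n'=n+\lceil n^{2/3}\rceil$. For a cube $J\in\cD_{n'}$ with corner $t_J\in J$, contained in $I\in\cD_n$, define
\[
A_J=\big\{f\in\cC:u_I(a^{t_J}(f))\ge2n^{-2}\big\}.
\]
All other sets of the cover are empty. If $f$ is regular and $t\in J$, then \eqref{eq Lip} and \eqref{eq u} give
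\[
|u_I(a^t(f))-u_I(a^{t_J}(f))|=O\big(n2^{C\sqrt n-hn^{2/3}}\big)=o(n^{-2}).
\]
By \eqref{eq io}, the sets $A_J$ cover the regular pairs of $\cZ$.

The same two inequalities show that, for large $n$, every $f\in A_J^{(n')}$ satisfies $u_I(a^{t_J}(f))\ge n^{-2}$. Markov's inequality and Lemma \ref{lem law}(b) now yield
\[
\mu\big(A_J^{(n')}\big)\le n^2\,\EE\big[u_I(a^{t_J}(\Delta_{t_J}B))\big]\le c_{2,2}\,n^2\,\mathbf P(G_I).
\]
Each $I$ contains $2^{N(n'-n)}$ cubes $J$, and $n^22^{N(n'-n)}2^{-\beta n'-(n')^{3/4}}\le Cw_n$. The conclusion follows from \eqref{eq G}.
\end{proof}

\section{Construction of exceptional times}

We now turn the Frostman measure into a random measure on $E(\cZ)$. The martingale and the size-biased measure below are modeled on those of Kahane and Peyri\`ere \cite{KP}. Related second moment arguments for independent labels on trees appear in \cite{Ly,PePe}.

\begin{proposition}\label{prop lower}
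Let $\cZ$ be a local Borel set and $\beta\ge0$. Assume that $\cZ$ is not null for $\big(2^{-\beta n-n^{3/4}}\big)$. Then, almost surely, $E(\cZ)$ is nonempty and $\dimh E(\cZ)\ge\beta$.
\end{proposition}

\begin{proof}
The part of $\cZ$ over some unit cube of $\cD_0$ is not null, so after a translation we may assume $\cZ\subset[0,1)^N\times\cC$. By Proposition \ref{prop smooth} and Lemma \ref{lem Frostman}, $S$ carries a nonzero measure $\nu$ with $\nu([I,q])\le w_n\mathbf P(q)$. Its total mass is at most $1$.

For $I\in\cD_n$, let $q_I$ be the $n$-cell containing $g(t)$; it is the same for all $t\in I$. Put
\[
m_n(I)=\frac{\nu([I,q_I])}{\mathbf P(q_I)}\le w_n,
\]
and define $m_n$ on larger dyadic cubes by additivity. Let $\mathcal F_n$ be generated by the $g_\lambda$ of level at most $n$. For a child $J$ of $I$,
\[
\EE[m_{n+1}(J)\mid\mathcal F_n]=\frac1{\mathbf P(q_I)}\sum_{q\subset q_I}\nu([J,q]),
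\]
where the sum is over $(n+1)$-cells. Summing over $J$ gives $m_n(I)$. Thus $(m_n(I))_{n\ge\ell}$ is a nonnegative martingale for each $I\in\cD_\ell$. The limits define a random measure $m$ on the compact space of nested sequences of dyadic cubes. We regard $[0,1)^N$ as a Borel subset of this space.

Call $I,I'\in\cD_\ell$ \emph{separated} if their distance in the maximum norm is at least $2^{-\ell+\sqrt\ell+3}$. Call them \emph{close} if their parents are not separated. Each cube of $\cD_\ell$ is close to at most $2^{C\sqrt\ell}$ cubes, so
\[
\sum_{I,I'\in\cD_\ell\ \rm close}\EE[m_\ell(I)m_\ell(I')]\le2^{C\sqrt\ell}\,w_\ell .
\]
If $I,I'$ are separated, then $\Lambda_j(t)\cap\Lambda_j(t')=\emptyset$ for all $j>\ell$, $t\in I$ and $t'\in I'$, because $j-\sqrt j$ is increasing. In that case $m_n(I)$ and $m_n(I')$ are conditionally independent given $\mathcal F_\ell$, and
\[
\EE[m_n(I)m_n(I')]=\EE[m_\ell(I)m_\ell(I')],\qquad n\ge\ell .
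\]

Sort the pairs of cubes of $\cD_n$ by the first generation at which their ancestors are separated. At that generation the ancestors are close, and a pair that is not separated before generation $n$ is itself close. Hence, for $1\le\ell_0\le n$,
\begin{equation}\label{eq energy}
\EE\Big[\sum m_n(J)m_n(J')\Big]\le\sum_{\ell\ge\ell_0}2^{C\sqrt\ell}w_\ell\le C\,2^{-\beta\ell_0-\ell_0^{2/3}/2},
\end{equation}
where the first sum is over the pairs $J,J'\in\cD_n$ that are not separated before generation $\ell_0$.

Taking $\ell_0=1$, we see that the martingales converge in $L^2$. Consequently $\PP\{m\ne0\}>0$, and
\[
\EE\big[m(I)\mathbf 1_{\{q_I=q\}}\big]=\nu([I,q])\quad\text{for every vertex }(I,q).
\]
So $\nu$ is the mean of the image of $m$ under the map $(I_n)_n\mapsto(I_n,q_{I_n})_n$. Since $\nu$ is carried by $S$, the measure $m$ is a.s.\ carried by
\[
E'=\big\{t\in[0,1)^N:\ g(t)\text{ is tame and }(t,\Phi_t(g(t)))\in\cZ\big\}.
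\]
By Lemma \ref{lem law}(a) and locality, $E'=E(\cZ)$ a.s. Two points at distance less than $2^{-\ell_0}$ are not separated before generation $\ell_0$. Hence \eqref{eq energy} and Fatou's lemma give
\[
\EE\iint|t-t'|^{-\beta}\,m(dt)\,m(dt')<\infty .
\]

We have shown that, with positive probability, $E'$ carries a probability measure of finite $\beta$-energy. The set of families $(g_\lambda)$ for which this happens is the projection of a Borel set, so it is universally measurable. Changing finitely many levels of $(g_\lambda)$ changes finitely many entries of each $g(t)$, and by Lemma \ref{lem synth}(a) leaves $E'$ unchanged. By Kolmogorov's zero-one law the probability is one. The energy criterion for Hausdorff dimension finishes the proof.
\end{proof}

\section{Decomposition of $B$ by scales and bounds on the codimension}

We first compare $\Dim$ with $\codim$.

\begin{lemma}\label{lem product}
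Let $\cA\subset\cC$, and let $T$ be a nonempty Borel set.
\begin{itemize}
\item[(a).] The inequalities \eqref{eq product} hold.
\item[(b).] If $\cA\subset\liminf_nA_n$ and $\mu(A_n^{(n)})\le C2^{-\theta n}$, then $\Dim(T\times\cA)\le\dimh T-\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ be a probability measure on $T$ with $\pi(I)\le C2^{-sn}$ for $I\in\cD_n$. By the usual Frostman lemma, it exists for every $s<\dimh T$. If $(A_I)$ is a cover showing that $T\times\cA$ is null for $(w_n)$, then integration against $\pi$ gives a point $t\in T$ with
\begin{equation}\label{eq Fubini}
\sum_n2^{sn}w_n\,\mu\big(A_{I_n(t)}^{(n)}\big)<\infty,\qquad\cA\subset\limsup_nA_{I_n(t)} .
\end{equation}
With $w_n=2^{-\beta n}$ we get $\codim\cA\ge s-\beta$, which is the first inequality of \eqref{eq product}.

If $s>\dimp T$, then $T$ is a countable union of sets $T_k$, each meeting $O(2^{sn})$ cubes of $\cD_n$. Let $(A_n)$ and $\theta$ be as in the definition of $\codim\cA$. Taking $A_I=A_n$ for those cubes shows that $T_k\times\cA$ is null for $(2^{-(s-\theta)n})$. This gives the second inequality.

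If $s>\dimh T$, there is a family of dyadic cubes that covers each point of $T$ infinitely often and whose sides have summable $s$-th powers. Taking $A_I=A_n$ for the cubes $I\in\cD_n$ of this family proves (b).
\end{proof}

For $i\in\mathbb Z$, let \emph{group} $i$ consist of the indices $(j,k,l)$ with $2^{j-i}\le\max\{1,|k|_\infty\}<2^{j-i+1}$. Let $Y_i$ be the part of the series \eqref{eq series} over group $i$, and put
\[
\xi_i=c_{5,1}\sup_{\lambda\text{ in group }i}\frac{|g_\lambda|}{1+j-i}.
\]
Group $i$ has $O(2^{N(j-i)})$ indices of level $j\ge i$. So the $\xi_i$ are i.i.d., have Gaussian tails, and satisfy $\PP\{\xi_i\le\delta\}>0$ for all $\delta>0$.

Summing over the levels gives $\sup_x|Y_0(x)|\le C\xi_0/c_{5,1}$. The gradient of $Y_0$ on $\{|x|\le1/2\}$ obeys the same bound, because there $|2^jx-k|\ge2^{j-1}$ for all indices of group $0$ with $j\ge1$. By scaling, for $c_{5,1}$ large enough,
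\begin{equation}\label{eq Yi}
|Y_i(x)|\le\xi_i2^{-ih}\min\{1,2^i|x|\},\qquad\|R_sY_i\|\le\xi_i2^{-\eta|s-i|},
\end{equation}
where again $\eta=\min\{h,1-h\}$. In particular $B=\sum_iY_i$ locally uniformly, a.s.

A \emph{block} $\bb$ is a finite interval of nonnegative integers, and we write $Y_\bb=\sum_{i\in\bb}Y_i$. Suppose that we are given disjoint blocks and, for each of them, an event $G_\bb$ of positive probability that depends only on the groups in $\bb$. Let $\QQ$ be the law of $(g_\lambda)$ obtained by conditioning each block on its event, independently. Put
\[
K_n=\prod_{\bb:\ \min\bb<n}\PP(G_\bb)^{-1}.
\]
Then $\QQ\le K_n\PP$ on the $\sigma$-field of the groups $i<n$. We always assume $\log_2K_n=O(n)$. By the Borel--Cantelli lemma,
\begin{equation}\label{eq xi}
\xi_i\le|i|\quad\text{for all but finitely many }i\in\mathbb Z,\qquad\QQ\text{-a.s.},
\end{equation}
so $B=\sum_iY_i$ is also defined under $\QQ$.

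\begin{lemma}\label{lem mass}
Let $\cA$ be a local Borel set with $\QQ\{B\in\cA\}=1$.
\begin{itemize}
\item[(a).] If $\log_2K_n\le\theta n+o(n)$, then $\codim\cA\le\theta$.
\item[(b).] If $\log_2K_n\le Nn-n^{4/5}$ for all large $n$, then a.s.\ $E(\cA)$ meets every cube of $\cD_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar n=n+\lceil\sqrt n\rceil$. Take $(Y_i)$ with law $\QQ$ and an independent sequence $(Y_i')$ with law $\PP$. Put $B_n=\sum_{i<\bar n}Y_i+\sum_{i\ge\bar n}Y_i'$. The law of $B_n$ on $\cC$ is at most $K_{\bar n}\mu$. By \eqref{eq Yi} and \eqref{eq xi}, a.s.\ $\|B-B_n\|<2^{-nh}$ for all large $n$. If $\cA\subset\limsup_nA_n$, it follows that $B_n\in A_n^{(n)}$ infinitely often. Therefore
\begin{equation}\label{eq div}
\sum_nK_{\bar n}\,\mu\big(A_n^{(n)}\big)=\infty .
\end{equation}
This proves (a).

In case (b), $K_{\bar n}\le2^{Nn-n^{3/4}}$ for large $n$. Let $T\in\cD_0$, and compare \eqref{eq div} with \eqref{eq Fubini} for Lebesgue measure and $s=N$. We see that $T\times\cA$ is not null for $(2^{-n^{3/4}})$. Proposition \ref{prop lower} with $\beta=0$ gives (b).
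\end{proof}

\section{Boundary crossing probabilities of $B$}

By a \emph{symmetric convex event} we mean an event $\{|G_k|\le1\text{ for all }k\}$, where $(G_k)$ is a countable family in the Gaussian space generated by $B$. Royen's correlation inequality \cite{Roy} states that any two such events satisfy
\begin{equation}\label{eq GCI}
\PP(U\cap U')\ge\PP(U)\PP(U'),\quad\text{or equivalently}\quad\PP(U\setminus U')\le\PP(U)\big(1-\PP(U')\big).
\end{equation}
Put $\zeta_i=\sup\{r^{-h}|B|_r:2^{-i}\le r\le2^{1-i}\}$. This is a stationary sequence of seminorms of $B$. Gaussian measures are log-concave \cite{Bo}, so $\PP\{\zeta_1\le y_1,\dots,\zeta_n\le y_n\}$ is a log-concave function of $(y_1,\dots,y_n)$.

For $N=d=1$ and $\Sigma=\{1\}$, the existence and basic properties of $\Theta$ are due to Khoshnevisan and Lee; see \cite[(1.1)]{KL}.

\begin{lemma}\label{lem Theta}
The limit in \eqref{eq Theta} exists, and $\Theta$ is a convex, strictly decreasing homeomorphism of $(0,\infty)$. There is a constant $c_{6,1}$ such that for all $n$ and all $b_1,\dots,b_n\ge0$,
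\begin{equation}\label{eq boundary}
\PP\{\zeta_i\le\kappa_2+b_i,\ 1\le i\le n\}\le2^{-Nn+c_{6,1}(b_1+\dots+b_n)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq GCI}, $p_{n+m}(c)\ge p_n(c)p_m(c)$. So the limit exists and $\Theta(c)\le-\log_2p_1(c)$. The last quantity is finite and tends to $0$ as $c\to\infty$. Log-concavity shows that $\Theta$ is convex.

For $\sigma\in\Sigma$, the process $r\mapsto B_1(r\sigma)$ is a one-parameter FBM. By its moving average representation, its conditional variance at $r$, given its values on $[0,r/2]$, is at least $r^{2h}/C^2$. Successive conditioning gives $p_n(c)\le\PP\{|\mathcal N|\le Cc\}^n$ with $\mathcal N$ standard normal. Thus $\Theta>0$ and $\Theta(0+)=\infty$. A positive convex function tending to $0$ is strictly decreasing, so the first assertion follows.

Let $p$ be the probability in \eqref{eq boundary}, and let $\bar b=(b_1+\dots+b_n)/n$. Extend $(b_i)$ with period $n$. By stationarity and \eqref{eq GCI}, for $0\le\ell<n$ and $k\ge1$,
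\[
\PP\{\zeta_i\le\kappa_2+b_{i+\ell},\ 1\le i\le kn\}\ge p^{k+1}.
\]
The average of these $n$ boundaries is the constant $\kappa_2+\bar b$. By log-concavity, $p_{kn}(\kappa_2+\bar b)\ge p^{k+1}$. Letting $k\to\infty$ gives $p\le2^{-n\Theta(\kappa_2+\bar b)}$. By convexity, $\Theta(\kappa_2+\bar b)\ge N-c_{6,1}\bar b$. This proves \eqref{eq boundary}.
\end{proof}

Fix $\ep>0$ and put $\phi(r)=\kappa_2r^h+r^{h+\ep}$. For $y\ge0$ and a continuous $f:\R^N\to\R^d$, we say that $I\in\cD_n$ is \emph{$y$-good for $f$} if some $t$ in the closure of $I$ satisfies
\[
|\Delta_tf|_r\le\phi(r)+y2^{-nh}\quad\text{for all }r\in[0,1].
\]

\begin{lemma}\label{lem good}
For each $y\ge0$ there is a constant $C_y$ such that, for all $n\ge1$, all $I\in\cD_n$ and every event $U$ that is symmetric convex or empty,
\[
\PP\big(\{I\text{ is $y$-good for }B\}\setminus U\big)\le C_y\,2^{-Nn}\big(1-\PP(U)\big)^{1/2}.
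\]
\end{lemma}

\begin{proof}
Let $t_I$ be a corner of $I$, and put
\[
O=\sup\bigg\{\frac{2^{nh}|B(u)-B(u')|}{(1+2^n|u-t_I|)^{h/2}}:\ u,u'\in\R^N,\ |u-u'|\le\sqrt N2^{-n}\bigg\}.
\]
This is an a.s.\ finite seminorm whose law does not depend on $n$ or $I$. By Fernique's theorem it has Gaussian tails. If $I$ is $y$-good and $O\le z$, then
\[
|\Delta_{t_I}B|_r\le\phi(r)+\big(y+2z(1+2^nr)^{h/2}\big)2^{-nh}\quad\text{for all }r\in[0,1].
\]
Call this symmetric convex event $U_z$. Applying \eqref{eq boundary} with $b_i=2^{-\ep(i-1)}+C(y+z)2^{-h(n-i)/2}$, we obtain $\PP(U_z)\le2^{-Nn+C(1+y+z)}$.

Now split according to $z-1<O\le z$, and apply \eqref{eq GCI} to $U_z$, once with $U'=U$ and once with $U'=\{O\le z-1\}$. The probability in the lemma is at most
\[
\sum_{z=1}^\infty\PP(U_z)\min\big\{\PP\{O>z-1\},\,1-\PP(U)\big\}.
\]
Bounding the minimum by the geometric mean completes the proof.
\end{proof}

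\section{Proofs of the main theorems}

\subsection{Proofs of Theorem \ref{thm main} and Corollary \ref{cor product}}
If $0\le\beta<\Dim\cZ$, then $\cZ$ is not null for $(2^{-\beta n-n^{3/4}})$. So the lower bound follows from Proposition \ref{prop lower}.

For the upper bound we may assume that the times lie in a bounded set. Let $\beta>\Dim\cZ$, and let $(A_I)$ be a cover for which the sum in \eqref{eq Dim} is finite. Put $\bar n=n+\lceil\sqrt n\rceil$. Mark a cube $J\in\cD_{\bar n}$, with corner $t_J$ and contained in $I\in\cD_n$, if $\Delta_{t_J}B\in A_I^{(n)}$. By the modulus of continuity of $B$, a.s.\ for all large $n$ we have $\|\Delta_tB-\Delta_{t_J}B\|<2^{-nh}$ whenever $t\in J\in\cD_{\bar n}$. Hence every $t\in E(\cZ)$ lies in infinitely many marked cubes.

For $\beta'>\beta$ with $\beta'\ge0$, the expected sum of the $\beta'$-th powers of the sides of the marked cubes is at most
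\[
\sum_n2^{-\beta'n}2^{N\lceil\sqrt n\rceil}\sum_{I\in\cD_n}\mu\big(A_I^{(n)}\big)<\infty .
\]
Thus $\dimh E(\cZ)\le\beta'$ a.s. If $\Dim\cZ<0$, we can take $\beta'=0$. Then only finitely many cubes are marked, and $E(\cZ)=\emptyset$. This proves Theorem \ref{thm main}. The corollary follows from it and Lemma \ref{lem product}(a). \qed

\subsection{Proof of Theorem \ref{thm average}}
The set $\cA=\{f:M_\tau f\to v\}$ is Borel. It is local because $F$ is Lipschitz and $\|R_sf\|\to0$ for negligible $f$. Let $\mathscr I^+(v)\ge\mathscr I(v)$ be defined as in \eqref{eq rate} with $\limsup$.

Put $A_n=\{f:\|M_nf-v\|_V<\delta/2\}$, so that $\cA\subset\liminf_nA_n$. If $\|f-f'\|<2^{-nh}$, then $\|R_sf-R_sf'\|\le2^{-h(n-s)}$, and hence $\|M_nf-M_nf'\|_V\le C/n$. So for large $n$,
\[
\mu(A_n^{(n)})\le\PP\{\|M_nB-v\|_V<\delta\}.
\]
Keeping the $A_n$ along a suitable subsequence gives $\codim\cA\ge\mathscr I^+(v)$. Lemma \ref{lem product}(b) gives $\Dim(T\times\cA)\le\dimh T-\mathscr I(v)$. By Theorem \ref{thm main} and \eqref{eq product}, it remains to prove $\codim\cA\le\mathscr I(v)$.

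Let $\theta>\mathscr I(v)$. For $\bb=[p,p+L)\cap\mathbb Z$ and $k\ge1$, consider
\[
G_\bb=\Big\{\max_{i\in\bb}\xi_i\le L^{2/3},\ \ \|M_L(R_pY_\bb)-v\|_V<2/k\Big\}.
\]
Its probability does not depend on $p$, so take $p=0$. Outside an event of probability $O(e^{-L^{4/3}/C})$, we have $\xi_i\le L^{2/3}+\operatorname{dist}(i,\bb)$ for all $i\in\mathbb Z$. In that case \eqref{eq Yi} gives $\|M_LB-M_LY_\bb\|_V\le CL^{-1/3}$. By \eqref{eq rate}, we can therefore choose $L=L_k\ge k$ with $\PP(G_\bb)\ge2^{-\theta L_k}$.

Divide the nonnegative integers into consecutive blocks with parameters $(k,L_k)$. Let $k$ increase to infinity so slowly that the block containing $n$ has length $o(\sqrt n)$. Then $\log_2K_n\le\theta n+o(n)$.

Under $\QQ$, each block satisfies $\int_{s\notin[p,p+L]}\|R_sY_\bb\|\,ds\le CL^{2/3}$, by \eqref{eq Yi}. In $\int_0^\tau F(R_sB)\,ds$, replace $B$ by $Y_\bb$ on each interval $[p,p+L]$. The resulting error has three sources:
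\begin{itemize}
\item the blocks starting before $\tau$ contribute at most $C\sum L^{2/3}=o(\tau)$;
\item the later blocks contribute at most $C\sum_{i\ge\tau}\xi_i2^{-\eta(i-\tau)}=o(\tau)$;
\item the negative groups contribute $O(1)$.
\end{itemize}
After the replacement, a complete block contributes $Lv$ up to an error $2L/k$, and the last, incomplete block contributes $O(L^{5/3})=o(\tau)$. Hence $M_\tau B\to v$ $\QQ$-a.s. Lemma \ref{lem mass}(a) gives $\codim\cA\le\theta$. \qed

\subsection{Proof of Theorem \ref{thm LIL}}
The two conditions define a local Borel set $\cA$. By Corollary \ref{cor product}, we must show that $\codim\cA=\theta:=\max\{a^2,\kappa_1b^{-1/h}\}$.

Let $\delta>0$, and let $r$ run through a geometric sequence with ratio sufficiently close to $1$. Since $f^*$ is monotone, every $f\in\cA$ satisfies each of
\[
f^*(r)\ge(a-\delta)r^h\sqrt{2\ln(1/r)},\qquad f^*(r)\le(b+\delta)r^h(\ln(1/r))^{-h}
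\]
for infinitely many such $r$. Assign $r$ to the generation $n=\lceil\log_2(1/r)+\sqrt{\log_2(1/r)}\rceil$. Each generation receives a bounded number of values of $r$. For small $r$, passing to the $2^{-nh}$-neighborhood at most replaces $\delta$ by $2\delta$. The two neighborhoods have probabilities at most $r^{(a-2\delta)_+^2+o(1)}$ and $r^{\kappa_1(b+2\delta)^{-1/h}+o(1)}$, by Gaussian concentration and the definition of $\kappa_1$. Either family covers $\cA$, so $\codim\cA\ge\theta$.

Conversely, let $n_k=2^{2^k}$, $r_k=2^{-n_k}$ and $\bb_k=\{i:|i-n_k|\le\sqrt{n_k}\}$ for $k\ge2$. Put
\[
G_{\bb_k}=\begin{cases}
\big\{Y_{\bb_k}(r_k)\ge ar_k^h\sqrt{2\ln(1/r_k)}\big\},&k\text{ even},\\[2pt]
\big\{Y_{\bb_k}^*(r_k)\le br_k^h(\ln(1/r_k))^{-h}\big\},&k\text{ odd}.
\end{cases}
\]
By \eqref{eq Yi}, the variance of $Y_{\bb_k}(r_k)$ is $(1-o(1))r_k^{2h}$. By Anderson's inequality \cite{An}, the small ball probabilities of $Y_{\bb_k}$ are at least those of $B$. Hence $\PP(G_{\bb_k})\ge r_k^{\theta+o(1)}$ and $\log_2K_n\le\theta n+o(n)$. Under $\QQ$, \eqref{eq Yi} and \eqref{eq xi} give $\|R_{n_k}(B-Y_{\bb_k})\|=O(n_k2^{-\eta\sqrt{n_k}})$, so $B\in\cA$. Lemma \ref{lem mass}(a) completes the proof. \qed

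\subsection{Proof of Theorem \ref{thm slow}}
(a) and (b). The set $\cA=\{f:\limsup_{r\to0+}r^{-h}|f|_r\le c\}$ is local and Borel. For $\delta>0$, it is contained in $\liminf_nA_n$, where
\[
A_n=\big\{f:|f|_r\le(c+\delta)r^h\text{ for }2^{-n+\lceil\sqrt n\rceil}\le r\le2^{-\lceil\sqrt n\rceil}\big\}.
\]
For large $n$, $\mu(A_n^{(n)})\le p_{n-2\lceil\sqrt n\rceil}(c+2\delta)$. By Lemma \ref{lem product}(b) and the continuity of $\Theta$, we get $\Dim(T\times\cA)\le\dimh T-\Theta(c)$.

For $\bb=[p,p+L)\cap\mathbb Z$ and $\delta>0$, let $G_\bb$ be the event that
\begin{gather*}
|Y_\bb|_r\le(c+\delta)r^h\quad\text{for }2^{-p-L}\le r\le2^{-p},\\
\xi_i\le\delta\big(1+\min\{i-p,\,p+L-i\}\big)\quad\text{for }i\in\bb .
\end{gather*}
By \eqref{eq GCI} and Anderson's inequality,
\[
\PP(G_\bb)\ge p_L(c+\delta)\prod_{\ell\ge1}\PP\{\xi_0\le\delta\ell\}^2 ,
\]
and the product is positive. Since $\Theta(c+\delta)<\Theta(c)$, there are $L=L(\delta)$ and $\varrho(\delta)>0$ such that $\PP(G_\bb)\ge2^{-(\Theta(c)-\varrho(\delta))L}$.

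Divide the nonnegative integers into consecutive blocks of this kind, with $\delta$ decreasing to $0$. Let it decrease so slowly that, for large $n$, all blocks starting before $n$ have $L\le\sqrt n$ and $\varrho\ge n^{-1/10}$. Then
\[
\log_2K_n\le\Theta(c)n-n^{4/5}\quad\text{for all large }n .
\]
Write $\delta(i)$ for the parameter of the block containing $i$. If $s\in[p,p+L]$ and $i\ge0$ is not in $\bb$, then an endpoint of the block of $i$ lies between $i$ and $s$. So under $\QQ$,
\[
\|R_s(B-Y_\bb)\|\le\sum_{i\ge0}\delta(i)(1+|i-s|)2^{-\eta|i-s|}+O(2^{-\eta s})\longrightarrow0\qquad(s\to\infty).
\]
Thus $B\in\cA$ $\QQ$-a.s., and $\codim\cA\le\Theta(c)$ by Lemma \ref{lem mass}(a). Part (a) now follows from Theorem \ref{thm main} and \eqref{eq product}.

For $c=\kappa_2$, Lemma \ref{lem mass}(b) shows that a.s.\ every cube of $\cD_0$ contains a time with upper limit at most $\kappa_2$. By (a), no time has a smaller upper limit. This proves (b).

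\smallskip
(c). We use the notation of Lemma \ref{lem good}, and consider only cubes contained in $[0,1)^N$. Let $\cS$ be the set of continuous $f:\R^N\to\R^d$ for which some $t\in[0,1]^N$ satisfies $|\Delta_tf|_r\le\phi(r)$ for all $r\le1$. By scaling, stationarity of the increments and a countable union, it suffices to show that $\PP\{B\in\cS\}=0$ for each fixed $\ep$.

By compactness, a function that has $2$-good cubes in infinitely many generations belongs to $\cS$. Hence
\begin{equation}\label{eq die}
\lim_{n\to\infty}\PP\{B\notin\cS,\text{ and some cube of }\cD_n\text{ is $2$-good for }B\}=0 .
\end{equation}
Suppose that $p=\PP\{B\in\cS\}>0$. We contradict \eqref{eq die} by adding to $B$ an oscillation that destroys all its critical slow points.

\emph{Choice of constants.} All constants chosen here are independent of $n$. By Lemma \ref{lem good} with $U=\emptyset$, there is $M$ such that
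\begin{equation}\label{eq ex1}
\PP\{\text{more than $M$ cubes of $\cD_n$ are $6$-good}\}\le p/6 .
\end{equation}
For $I\in\cD_n$, let
\[
O_I=\sup\Big\{\frac{2^{nh}|B(u)-B(u')|}{(2^n|u-u'|)^{h/2}}:\ u\in\overline I,\ 0<|u-u'|\le2^{-n}\Big\}.
\]
It is a.s.\ finite, and its law does not depend on $n$ or $I$. By Lemma \ref{lem good} with $U=\{O_I\le z\}$, there is $z$ such that
\begin{equation}\label{eq ex2}
\PP\{O_I>z\text{ for some $2$-good }I\in\cD_n\}\le p/6 .
\end{equation}
Choose $\rho\in(0,1)$ with $z\rho^{h/2}+(\kappa_2+1)\rho^h<1$.

Fix $\sigma\in\Sigma$, a unit vector $e\in\R^d$, and a smooth compactly supported $\vartheta\ge0$ with $\sum_{k\in\mathbb Z^N}\vartheta(\cdot-k)=1$. Put
\[
\varphi_k(u)=2^{-nh}\,\vartheta(2^nu-k)\sin\big(2\pi2^n\langle u,\sigma\rangle/\rho\big)\,e .
\]
Only increments matter, so we identify functions that differ by a constant. The Cameron--Martin norm of $\varphi_k$ is $\|D\varphi_k\|_{L^2}$, which by scaling is bounded uniformly in $n$ and $k$. Let $\varphi_k^\sharp$ be the Gaussian linear functional associated with $\varphi_k$. Let $k(I)$ be the set of $k$ for which the support of $\vartheta(2^n\cdot-k)$ comes within distance $2^{-n}$ of $I$; it has bounded cardinality. By Lemma \ref{lem good} once more, there is $z'$ such that
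\begin{equation}\label{eq ex3}
\PP\Big\{\sum_{k\in k(I)}|\varphi_k^\sharp|>z'\text{ for some $2$-good }I\in\cD_n\Big\}\le p/6 .
\end{equation}

\emph{The perturbation.} For a family $\cI\subset\cD_n$, let $\cS_\cI$ be the set of paths in $\cS$ that avoid the events in \eqref{eq ex1}--\eqref{eq ex3} and whose family of $2$-good cubes is $\cI$. Then $\sum_\cI\PP\{B\in\cS_\cI\}\ge p/2$. Let $\varphi_\cI$ be the sum of the $\varphi_k$ over $k\in\bigcup_{I\in\cI}k(I)$.

Take $f\in\cS_\cI$ and put $f'=f+\varphi_\cI$. Since $|\varphi_\cI|\le2^{-nh}$, a cube that is $y$-good for one of $f,f'$ is $(y+2)$-good for the other. In particular $f'$ has a $2$-good cube.

We claim that $f'\notin\cS$. Otherwise, a point $t$ witnessing $f'\in\cS$ lies in the closure of a cube that is $0$-good for $f'$, and this cube belongs to $\cI$. On the segment $t+r\sigma$, $0\le r\le\rho2^{-n}$, the function $\varphi_\cI$ is then a sine wave of amplitude $2^{-nh}$ running through a full period. So $|\Delta_t\varphi_\cI(r\sigma)|\ge2^{-nh}$ for some such $r$, and
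\[
|\Delta_tf'|_r\ge(1-z\rho^{h/2})2^{-nh}>(\kappa_2+1)\rho^h2^{-nh}\ge\phi(r).
\]
This contradicts the choice of $t$. Thus every set $\cS_\cI+\varphi_\cI$ is contained in the event in \eqref{eq die}.

\emph{Counting.} The cubes of $\cI$ are $4$-good for $f'$. The function $f'$ has at most $M$ such cubes, since they are $6$-good for $f$. Hence a given path belongs to at most $2^M$ of the sets $\cS_\cI+\varphi_\cI$. By the Cameron--Martin formula,
\begin{align*}
\PP\{B\in\cS_\cI+\varphi_\cI\}&=\EE\Big[\mathbf 1_{\{B\in\cS_\cI\}}\exp\Big(-\varphi_\cI^\sharp-\tfrac12\|D\varphi_\cI\|_{L^2}^2\Big)\Big]\\
&\ge e^{-Mz'-CM^2}\,\PP\{B\in\cS_\cI\}.
\end{align*}
Summing over $\cI$, we find that the probability in \eqref{eq die} is at least $2^{-M-1}e^{-Mz'-CM^2}p$ for every $n$. This contradiction proves (c). \qed

\subsection{Proof of Theorem \ref{thm GFBM}}
Let $\kappa_3B$ be the process obtained from \eqref{eq X} by omitting the factor $|u|^{-\gamma/2}$, with the same noise $W$ and with $t\in\R$. Then $B$ is an FBM of index $h=\alpha+\frac12$. Li, Tong and Wang \cite[Proposition 1.1]{LTW}, refining the decomposition in \cite{WX}, showed that $X(t)-\kappa_3t^{-\gamma/2}B(t)$ is a.s.\ continuously differentiable on $(0,\infty)$. Hence, almost surely, for every $t>0$,
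\[
\kappa_3^{-1}t^{\gamma/2}\Delta_tX(x)-\Delta_tB(x)=O(|x|)\qquad\text{as }x\to0 .
\]
Since $h<1$, this difference is negligible. So the two processes have the same exceptional times in $(0,\infty)$ for every local set. In Theorem \ref{thm slow}(c), the error $O(r)$ is absorbed by decreasing $\ep$. \qed

\end{document}
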